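\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hk}{\widehat\varkappa}

\title{Coefficients of $q$-real numbers: their exact bounds and extremizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Ovsienko proved that for $1<x<2$ each coefficient $\varkappa_N(x)$ of the $q$-real $[x]_q$ is bounded in modulus by that of the golden ratio $\varphi$. This gives one end of the range of $\varkappa_N$. We find both ends, for every $N$. For $N\ge10$, the coefficient $\varkappa_N(x)$ lies between $\varkappa_N(\varphi)$ and $\varkappa_N(3-\varphi)$, and each bound is attained on exactly one Farey interval. The new bound improves the previous one by a factor tending to $\varphi^4$, and the threshold $10$ is optimal. We then extend the result to every subinterval: for all large $N$, the extremes of $\varkappa_N$ are attained at two fixed noble numbers. Finally, we show that exponentially many of the largest values of $(-1)^N\varkappa_N$ are each taken on a single Farey interval, and are ordered by the Gray code.
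\end{abstract}

\maketitle

\section{Introduction}

Morier-Genoud and Ovsienko \cite{MGO1,MGO2} attached to each real number $x$ a Laurent series $[x]_q$ with integer coefficients. For $x\ge0$ it has the form
\[
[x]_q=\varkappa_0(x)+\varkappa_1(x)q+\varkappa_2(x)q^2+\cdots .
\]
On rationals it is determined by $[0]_q=0$ and the relations
\begin{equation}\label{Mod}
[x+1]_q=q[x]_q+1,\qquad\qquad [-1/x]_q=-\frac1{q[x]_q}.
\end{equation}
It extends to irrationals, together with \eqref{Mod}, because each coefficient stabilizes along rational approximations. The basic example is the golden ratio $\varphi=\frac{1+\sqrt5}2$, for which
\[
[\varphi]_q=1+q^2-q^3+2q^4-4q^5+8q^6-17q^7+37q^8-82q^9+185q^{10}-\cdots .
\]
This series has radius of convergence $R=\varphi^{-2}$. The following is known about its extremality.

\begin{enumerate}
\item It was conjectured in \cite{LMOV}, by analogy with Hurwitz's theorem, that no $q$-real has a smaller radius. The rational case was settled in \cite{EGMS} by means of Kleinian groups (see also \cite{Elz}), and the general lower bound $2-\sqrt3$ was obtained in \cite{Eti}.
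\item Etingof and Ovsienko \cite{EO} deduced the conjectured bound for all $x>0$ from their domination theorem:
\begin{equation}\label{EOEq}
|\varkappa_N(x)|\le|\varkappa_N(\varphi)|\qquad(1<x<2).
\end{equation}
They also showed that equality holds at a quotient of Fibonacci numbers.
\end{enumerate}

Put $\hk_N=(-1)^N\varkappa_N$. Inequality \eqref{EOEq} identifies the maximum of $\hk_N$ on $(1,2)$. It does not give the minimum, the set of extremizers, or the extremes on an interval that avoids $\varphi$. We answer these three questions.

Call $[\frac11,\frac21)$ the \emph{cell of depth $0$}. Each cell $[\frac ab,\frac cd)$ of depth $j$ is cut by the mediant $\frac{a+c}{b+d}$ into two half-open \emph{cells of depth $j+1$}. The function $\varkappa_N$ is constant on each of the $2^{N-1}$ cells of depth $N-1$. Our main result is the optimal two-sided form of \eqref{EOEq}.

\begin{theorem}\label{MainThm}
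For all $x\in[1,2)$ and $N\ge10$,
\[
\hk_N(3-\varphi)\ \le\ \hk_N(x)\ \le\ \hk_N(\varphi).
\]
Equality holds on the left, respectively on the right, if and only if $x$ lies in the same cell of depth $N-1$ as $3-\varphi$, respectively $\varphi$. The assertions about the right-hand inequality hold for all $N\ge2$. For $N\le9$ the minimum of $\hk_N$ is given by the table
\[
\begin{array}{c|rrrrrrrr|rr}
N&2&3&4&5&6&7&8&9&10&11\\ \hline
\max\hk_N&1&1&2&4&8&17&37&82&185&423\\
\min\hk_N&0&-1&-1&-2&-3&-5&-10&-18&-37&-82\\
\hk_N(3-\varphi)&0&-1&-1&-1&-2&-4&-8&-17&-37&-82
\end{array}
\]
\end{theorem}

The number $3-\varphi$ is a translate of the Galois conjugate of $\varphi$, and $\hk_N(3-\varphi)=-|\varkappa_{N-2}(\varphi)|$ for $N\ge4$. The lower bound contained in \eqref{EOEq} is thus improved by a factor tending to $\varphi^4\approx6.85$.

The same phenomenon occurs on every interval. A real number is \emph{noble} if its regular continued fraction ends in $1,1,1,\ldots$, that is, if it is $\mathrm{PSL}(2,\Z)$-equivalent to $\varphi$.

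\begin{theorem}\label{IntThm}
Let $I\subset[1,2]$ be a closed interval of positive length. There are noble numbers $\nu_-,\nu_+\in I$ and an integer $N(I)$ such that
\[
\hk_N(\nu_-)\ \le\ \hk_N(x)\ \le\ \hk_N(\nu_+)\qquad\text{for all }x\in I,\ N\ge N(I).
\]
Equality holds if and only if $x$ lies in the same cell of depth $N-1$ as the corresponding $\nu_\pm$. If $I$ is the closure of a cell $[\frac ab,\frac cd)$, then
\[
\{\nu_-,\nu_+\}=\Bigl\{\frac{a\varphi+c}{b\varphi+d},\ \frac{a+c\varphi}{b+d\varphi}\Bigr\}.
\]
\end{theorem}

\begin{corollary}\label{LocCor}
A number $x\in(1,2)$ is noble if and only if it has a neighbourhood on which, for every $N$, the value $\varkappa_N(x)$ is the largest or the smallest value of $\varkappa_N$.
\end{corollary}

Our last result describes the values that follow the maximum. It relates to \eqref{EOEq} as Markov's theorem relates to that of Hurwitz. The search for such an analogue was suggested in \cite{EO}.

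\begin{theorem}\label{TopThm}
There is $c>0$ with the following property. Let $0\le j\le cN$, and consider the $2^j$ cells of depth $N-1$ inside the cell of depth $N-1-j$ containing $\varphi$. The values of $\hk_N$ on these cells are distinct, and exceed all its values on the rest of $[1,2)$. In the coding of Section~\ref{HSec}, they decrease along the reflected Gray code.
\end{theorem}

We do not compute $N(I)$ or $c$. The table shows that a threshold is needed in Theorem~\ref{IntThm}.

We take from \cite{EO} the tail series and the use of the golden quadratic equation as a majorant. In place of their signed trees we use Jouteur's $\mathrm{PGL}(2,\Z)$-symmetry \cite{Jou}, which turns this equation into the fixed point equation of a positive operator. Our argument does not rely on \eqref{EOEq}, and recovers it along the way. No computer calculation is needed.

Section~\ref{FormSec} introduces the operators, and Section~\ref{MajSec} establishes the majorants. Theorem~\ref{MainThm} is proved in Section~\ref{MainSec}, Theorem~\ref{IntThm} and Corollary~\ref{LocCor} in Section~\ref{IntSec}, and Theorem~\ref{TopThm} in Section~\ref{TopSec}.

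\section{Explicit formulas for the tail series}\label{FormSec}

Throughout, $t=-q$. For a series $f=\sum f_nt^n$ put $|f|=\sum|f_n|t^n$. We write $f\preceq g$ if $f_n\le g_n$ for all $n$.

\subsection{Tail series and cells}

For $x=1+y\in[1,2)$ define $W_x\in\Z[[t]]$, as in \cite{EO}, by
\[
[x]_q=1+q^2W_x,\qquad\text{so that}\qquad (W_x)_n=\hk_{n+2}(x),\qquad [y]_q=-tW_x .
\]
The maps $y\mapsto\frac y{1+y}$ and $y\mapsto\frac1{2-y}$ send $[0,1)$ onto its two halves, and their compositions of length $j$ produce the cells of depth $j$. By \eqref{Mod}, they act on tail series as
\[
\ell(W)=\frac{-tW}{1+t^2W},\qquad\qquad r(W)=\frac1{1-t+tW}.
\]
Both operators raise the $t$-adic order of a difference by exactly one. Their values have constant terms $0$ and $1$, respectively. Hence $W_x\equiv W_{x'}\pmod{t^j}$ if and only if $x,x'$ lie in the same cell of depth $j$.

Let $\W$ be the $t$-adic closure of the set of all $W_x$. It is compact, $\W=\ell\W\sqcup r\W$, and its elements correspond to the infinite words in $\ell,r$. The map $W_x\mapsto x$ extends to a continuous map $\pi:\W\to[1,2]$, which is one-to-one over irrationals.

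\subsection{The operator \texorpdfstring{$h$}{h}}\label{HSec}

The involution
\[
J(W)=\frac{1-W}{1+(t+t^2)W}
\]
is Jouteur's deformation of $y\mapsto1-y$. Direct substitution gives $J\ell=rJ=h$, where
\[
h(W)=\frac{1+(t+t^2)W}{1-t^3W}.
\]
Thus $J$ exchanges the letters $\ell$ and $r$, and so preserves $\W$. It follows that $h\W=r\W$, and that $h$ corresponds to $y\mapsto\frac1{1+y}$.

From now on, \emph{words} are words in $h,\ell$. As $\gamma$ runs through the words of length $j$, the sets $\gamma\W$ are the classes of $\W$ modulo $t^j$, so these words label the cells of depth $j$. The irrational $[1;a_1,a_2,\ldots]$ has the infinite word $\ell^{a_1-1}h\,\ell^{a_2-1}h\cdots$. We shall use the identities
\begin{align}
h(W)-h(W')&=\frac{t(1+t+t^2)}{(1-t^3W)(1-t^3W')}\,(W-W'),\label{hDiff}\\
\ell(W)-\ell(W')&=-t\bigl(1+t\ell(W)\bigr)\bigl(1+t\ell(W')\bigr)(W-W').\label{lDiff}
\end{align}
The elements of $\W$ are congruent modulo $t^2$ to $0$, $-t$, $1$ or $1+t$. Therefore
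\begin{equation}\label{Res}
V\equiv0,\ \ t^2,\ \ -t\ \text{ or }\ -t-t^2\pmod{t^3}\qquad\text{for }V\in\ell\W .
\end{equation}

\subsection{The golden series and its conjugate}

The series
\[
D=W_\varphi=\sum d_nt^n=1+t+2t^2+4t^3+8t^4+17t^5+37t^6+\cdots
\]
is the unique fixed point of $h$ in $\Z[[t]]$. This is the equation
\begin{equation}\label{DEq}
D=1+tD+t^2D+t^3D^2
\end{equation}
of \cite{EO}. In particular $tD\preceq D$. The noble numbers in $(1,2)$ correspond to the series $\gamma(D)$, which we also call noble. Every $W\in\W$ other than $D$ is uniquely of the form $h^k(V)$ with $k\ge0$ and $V\in\ell\W$.

Another substitution gives $\ell h(W)=-t-t^2s(W)$, where
\[
s(W)=\frac{(1+t-t^3)W-t}{1+t^2+t^4W}.
\]
If $H=\left(\begin{smallmatrix}t+t^2&1\\-t^3&1\end{smallmatrix}\right)$ is the matrix of $h$, then $s$ has the matrix $(1+t+t^2)\mathrm{Id}-tH$. So $s$ commutes with $h$, and hence fixes $D$. We obtain
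\begin{equation}\label{Comm}
\ell h^j(W)=-t-t^2h^{j-1}s(W)\quad(j\ge1),\qquad\qquad E:=\ell(D)=W_{3-\varphi}=-t-t^2D .
\end{equation}

\section{Majorants for the tail series}\label{MajSec}

We use the following principle, proved by induction on the degree. Suppose that $Y=A+BY$, where $|A|\preceq A'$, $|B|\preceq B'$ and $B'$ has no constant term. If $Z\succeq0$ and $A'+B'Z\preceq Z$, then $|Y|\preceq A'+B'Z$.

\subsection{Applying \texorpdfstring{$h$}{h}}

\begin{lemma}\label{hLem}
If $W\in\Z[[t]]$ and $|W|\preceq D$, then $|h(W)|\preceq D$ and $D-h(W)\succeq(t+t^2)(D-W)$.
\end{lemma}

\begin{proof}
As a series in $t$ and $W$, the operator $h$ has nonnegative coefficients, so $|h(W)|\preceq h(D)=D$. The second claim follows from \eqref{hDiff}, because
\[
\frac1{(1-t^3D)(1-t^3W)}=\exp\sum_{i\ge1}\frac{t^{3i}(D^i+W^i)}{i}\succeq1 .\qedhere
\]
\end{proof}

\subsection{The left half of the interval}

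Call $V\in\ell\W$ \emph{admissible} if $E\preceq V\preceq t^3+t^2D$. In that case
\begin{equation}\label{MEq}
|V|\preceq M:=t+t^3+t^2D\preceq tD,\qquad\text{since}\qquad tD-M=t^3(D-1)+t^4D^2 .
\end{equation}

\begin{lemma}\label{AdmLem}
Let $V$ be admissible, and put $S=s(V)$ and $Y=h(S)$. Then:
\begin{enumerate}
\item[(a)] $|\ell(V)|\preceq t^2D-t^4(D-1)$;
\item[(b)] $S_0=0$, $\ -2\le S_1\le-1$, $\ -2\le S_2\le1$, $\ 0\le S_3\le4$, and $|S_n|<d_n$ for $n\ge4$;
\item[(c)] $|Y|\preceq D$ and $D-Y\succeq t/(1-t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\ell(V)=-tV-t^2V\ell(V)$. The principle applies with $Z=t^2D$, because
\[
tM+t^4MD\preceq t^2(1+t^2+tD+t^3D^2)=t^2D-t^4(D-1).
\]

(b) The equation $S=(1+t-t^3)V-t-t^2S-t^4VS$ gives
\[
S_0=0,\quad S_1=V_1-1,\quad S_2=V_1+V_2,\quad S_3=V_3+(V_2-V_1)+1,\quad S_4=V_4+V_3-V_1-S_2 .
\]
By \eqref{Res}, $V_2-V_1\in\{0,1\}$. By admissibility, $-1\le V_3\le2$ and $|V_4|\le2$. This proves the bounds for $n\le3$, and also $|S_4|\le7<d_4$.

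Let $n\ge5$. By induction $|S_i|\le d_{i+1}$ for $i<n$. Together with $|V|\preceq tD$, this gives
\[
|(VS)_{n-4}|\le(D^2)_{n-4}=d_{n-1}-d_{n-2}-d_{n-3}.
\]
The terms $V_n,V_{n-1},V_{n-3},S_{n-2}$ are bounded in modulus by $d_{n-2},d_{n-3},d_{n-4},d_{n-2}$. Hence
\[
|S_n|\le d_{n-1}+d_{n-2}+d_{n-4}<d_{n-1}+d_{n-2}+(D^2)_{n-3}=d_n .
\]

(c) We have $Y=1+(t+t^2)S+t^3SY$, and $|S|\preceq B:=D-1+t$ by (b). The principle with $Z=D$ yields
\[
|Y|\preceq1+(t+t^2)B+t^3BD=D-t-t^5D-t^6D^2 .
\]
So $Y_n<d_n$ for $n=1$ and for $n\ge5$. In the remaining degrees, $Y_2=S_1<0$, $Y_3=S_1+S_2\le0$ and $Y_4=S_1+S_2+S_3\le4$.
\end{proof}

\begin{proposition}\label{LeftProp}
Every $V\in\ell\W$ is admissible and satisfies
\begin{equation}\label{Gap}
D-V\succeq1+\frac t{1-t-t^2}\succeq\frac1{1-t}.
\end{equation}
Every $W\in\W$ satisfies $|W|\preceq D$.
\end{proposition}

\begin{proof}
By density it suffices to prove admissibility for $V=\ell\gamma(0)$. We use induction on the length of $\gamma$, starting from $\ell(0)=0$. Write $V=\ell h^j(V')$, where $V'$ is zero or is given by a shorter word starting with $\ell$. If $j=0$, apply Lemma~\ref{AdmLem}(a). If $j\ge1$, then $V=-t-t^2U$ with $U=h^{j-1}s(V')$, by \eqref{Comm}. Lemmas~\ref{AdmLem}(b),(c) and~\ref{hLem} give $-D-t\preceq U\preceq D$, so $V$ is admissible.

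Inequality \eqref{Gap} holds in degrees $0$ and $1$ by \eqref{Res}. In higher degrees it follows from
\[
D-V\succeq(1-t)D\succeq(t^2+t^3)D\succeq\frac{t^2+t^3}{1-t-t^2}=\frac t{1-t-t^2}-t .
\]
Finally, $|h^k(V)|\preceq D$ by \eqref{MEq} and Lemma~\ref{hLem}.
\end{proof}

The last assertion of the proposition is the inequality \eqref{EOEq} of Etingof and Ovsienko.

\section{Proof of the two-sided bound}\label{MainSec}

\subsection{The right half of the interval}

It remains to bound $h^k(V)$ from below, uniformly in $k$. The bound $|V|\preceq tD$ has a spare factor $t$, so every nonlinear term in $V$ has a spare factor $t^2$. This is exactly what a comparison with $-t^2D$ requires.

\begin{proposition}\label{RightProp}
Every $W\in h\W$ satisfies
\[
W+t^2D\ \succeq\ -(t^3+t^4+t^5+2t^6+t^7)+\frac{t^8}{1-t}.
\]
\end{proposition}

\begin{proof}
This is clear for $W=D$. Let $W=h^k(V)$ with $k\ge1$ and $V\in\ell\W$. For a base point $P$, to be chosen below, expand $h^k(P+T)=\sum_{i\ge0}\Phi_iT^i$. Put $X=V-P$ and $Z=D-P$. Since $h^k(D)=D$,
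\begin{equation}\label{Key}
W+t^2D=(1+t^2)\Phi_0+\Phi_1\,(X+t^2Z)+\sum_{i\ge2}\Phi_i\,(X^i+t^2Z^i).
\end{equation}
Each term of the last sum is $\succeq0$ provided that
\begin{equation}\label{Cond}
\Phi_i\succeq0\ \text{ for all }i,\qquad\text{and}\qquad |X|\preceq tZ\preceq Z .
\end{equation}

For $k=1,2$ we take $P=0$, so that \eqref{Cond} follows from \eqref{MEq}. Put $e=-V_1\in\{0,1\}$. We claim that
\[
V+t^2D\succeq-et,\qquad\qquad V^2+t^2D^2\succeq et^2+\frac{t^2}{1-t}.
\]
The first inequality follows from admissibility. In the second, the coefficients of degrees $2,3,4$ on the left are $e+1$, $\ 2V_1V_2+2\ge2$ and $V_2^2+2V_1V_3+5\ge1$. In higher degrees we use $V^2+t^2D^2\succeq(tD-M)(tD+M)\succeq t^5D^2$.

\smallskip
\emph{The case $k=1$.} Here $\Phi_0=1$, $\Phi_1=t+t^2+t^3$ and $\Phi_2=t^3\Phi_1$. So \eqref{Key} gives
\[
W+t^2D\succeq1-t^3-t^4+\frac{t^6}{1-t}.
\]

\emph{The case $k=2$.} From $h^2(T)=(1+t^2T)/(1-t-t^3T)$ we get
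\[
W+t^2D\succeq\frac{1+t^2}{1-t}-\frac{e\,t^3}{(1-t)^2}+\frac{(1+e)\,t^7}{(1-t)^3}.
\]
For $e=0$ all coefficients on the right are positive. For $e=1$ they begin with $1,1,2,1,0$ and equal $4-n+(n-5)(n-6)$ for $n\ge5$. This is $-1,-2,-1$ for $n=5,6,7$, and is positive for $n\ge8$.

\smallskip
\emph{The case $k\ge3$.} We take $P=-t/(1+t^2)=-t+t^3-t^5+\cdots$. With this choice $X+t^2Z=V-E\succeq0$. One has
\[
h^3(T)=\frac{1+t^2+t^4T}{1-t-t^3-t^3(1+t^2)T},
\]
and therefore
\[
h^3(P+T)=\frac1{1-t}+\frac{t^2(1+t)}{(1-t)(1-t^4)}
+\frac{t^3\,T}{(1-t)^2\bigl((1-t)(1-t^3)-t^3(1+t^2)T\bigr)} .
\]
So for $k=3$ all $\Phi_i\succeq0$, and $\Phi_0\succeq1/(1-t)$. Both properties survive composition with $h$, and hence hold for all $k\ge3$.

The coefficients $1,2,2,3,8,18,37,81,\ldots$ of $Z$ are nondecreasing, because $|P_n|+|P_{n-1}|=1$ and $d_n>d_{n-1}$ for $n\ge2$. Next, $X_0=0$, $|X_1|\le1$, $|X_2|\le1$ and $|X_3|=|V_3-1|\le2$. For $n\ge4$,
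\[
|X_n|\le d_{n-2}+|P_n|\le d_{n-1}-|P_{n-1}|\le Z_{n-1}.
\]
Thus \eqref{Cond} holds, and \eqref{Key} gives $W+t^2D\succeq1/(1-t)$.
\end{proof}

\subsection{The extremal values and the cases of equality}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Put $n=N-2$ and $W=W_x$. Suppose $W\ne D$, and write $W=h^k(V)$ with $V\in\ell\W$. Then $D-W$ has order $k$, and $D-W\succeq t^k/(1-t)$ by \eqref{Gap} and Lemma~\ref{hLem}. So $W_n\le d_n$, with equality exactly when $W\equiv D\pmod{t^{n+1}}$.

Now let $n\ge8$, so that $E_n=-d_{n-2}$. If $W\in h\W$, then $W_n>E_n$ by Proposition~\ref{RightProp}. Otherwise $W=E$, or $W=\ell h^j(V)$ with $V\in\ell\W$. In the latter case $W-E$ has order $j+1$, and we must show that $W_n>E_n$ when $j+1\le n$. For $j=0$ this follows from Lemma~\ref{AdmLem}(a). For $j\ge1$, formula \eqref{Comm} gives
\[
W-E=t^2\bigl(D-h^{j-1}s(V)\bigr).
\]
If $j=1$, the $n$th coefficient is positive by Lemma~\ref{AdmLem}(b). If $j\ge2$, then $W-E\succeq t^{j+1}/(1-t)$ by Lemmas~\ref{AdmLem}(c) and~\ref{hLem}.

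For $n\le7$, Propositions~\ref{LeftProp} and~\ref{RightProp} show that the tabulated minima are lower bounds. They are attained by $E$ for $n\le2$, by $h(E)$ for $n=3,4$, and by $h^2(E)$ for $n=5,6,7$:
\begin{align*}
h(E)&=1-t^2-2t^3-3t^4-4t^5-\cdots,\\
h^2(E)&=1+t+t^2-2t^4-5t^5-10t^6-18t^7-31t^8-\cdots .\qedhere
\end{align*}
\end{proof}

Since $tD-t^2D=t+t^3D+t^4D^2$, the two propositions also give
\begin{equation}\label{Crude}
-tD\preceq W\preceq D\qquad\text{for all }W\in\W .
\end{equation}
This solves the extremal problem on the half-line, where there are no exceptional degrees.

\begin{corollary}
For all $x\ge0$ and $N\ge0$, one has $\hk_N(1/\varphi)\le\hk_N(x)\le\hk_N(\varphi)$.
\end{corollary}

\begin{proof}
The claim is that $-tD\preceq[x]_q\preceq1+t^2D$. For $x\in[0,1)$ it follows from \eqref{Crude} and $[x]_q=-tW_{x+1}$. It passes from $x$ to $x+1$, since $[x+1]_q=1-t[x]_q$ and $1-t-t^3D\succeq-tD$.
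\end{proof}

\section{Coefficient functions on an arbitrary interval}\label{IntSec}

Solving \eqref{DEq} gives
\[
D=\frac{1-t-t^2-\sqrt{(1-3t+t^2)(1+t+t^2)}}{2t^3}.
\]
Thus $D(R)=\varphi^3$, and $d_n\sim\mathrm{const}\cdot R^{-n}n^{-3/2}$; see \cite{SW,Ped}. With $C$ denoting various absolute constants, it follows that
\begin{equation}\label{Sub}
\lim_{n\to\infty}\frac{d_{n-i}}{d_n}=R^i,\qquad
\sum_{i=m}^{n-m}d_id_{n-i}\le Cm^{-1/2}d_n,\qquad D^2\preceq CD .
\end{equation}

\subsection{Domination near a noble number}

Let $\gamma$ be a word of length $p$. Put $\sigma(\gamma)=1$ if it has an even number of letters $\ell$, and $\sigma(\gamma)=-1$ otherwise. Iterating \eqref{hDiff} and \eqref{lDiff} for $W,W'\in\W$ gives
\begin{equation}\label{KEq}
\gamma(W)-\gamma(W')=K_\gamma(W,W')\,(W-W'),\qquad K_\gamma(W,W')=\sigma(\gamma)\,t^pe^{\Lambda}.
\end{equation}
Here $\Lambda$ is a sum of $p$ series without constant term, one for each letter. We call them the \emph{contributions} of the letters. By \eqref{Sub}, $|K_\gamma|\preceq C_\gamma D$ uniformly in $W,W'$.

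\begin{lemma}\label{LogLem}
Every contribution $L$ satisfies $|L|\preceq3(D-1)$. There is $\alpha>0$ such that a letter $h$ acting on a pair $(D,W)$, $W\in\W$, contributes $L\succeq\alpha(D-1)$.
\end{lemma}

\begin{proof}
Each of the series $f=t+t^2$, $\ t^3D$, $\ tM$ satisfies $1+fD\preceq D$. Hence $|g|\preceq f$ implies $|\log(1+g)|\preceq f/(1-f)\preceq D-1$. This proves the first claim.

For the second, the expansion in the proof of Lemma~\ref{hLem} and \eqref{Crude} give
\[
L\succeq\log(1+t+t^2)+t^3(D+W)\succeq\log(1+t+t^2)+t^3+t^5D .
\]
The $n$th coefficient of the logarithm is $-2/n$ if $3\mid n$, and $1/n$ otherwise. So the right-hand side has positive coefficients in all degrees $n\ge1$, and they are at least $\frac23d_{n-5}$ for $n\ge5$. It remains to note that $d_n/d_{n-5}$ is bounded.
\end{proof}

\begin{proposition}\label{LocProp}
Let $\gamma$ have length $p$, let $j\ge3p/\alpha$, and let $V\in\ell\W$. Then the series $\gamma(D)-\gamma h^j(V)$ has order $p+j$, and
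\[
\sigma(\gamma)\bigl(\gamma(D)-\gamma h^j(V)\bigr)\succeq\frac{t^{p+j}}{1-t}.
\]
\end{proposition}

\begin{proof}
Apply \eqref{KEq} to the word $\gamma h^j$ and the pair $(D,V)$. By Lemma~\ref{LogLem}, $\Lambda\succeq(\alpha j-3p)(D-1)\succeq0$. So $e^\Lambda\succeq1$, and \eqref{Gap} completes the proof.
\end{proof}

\subsection{Uniform asymptotics}

To compare different noble numbers we need estimates that are uniform on $\W$. Put
\[
\rho_n(W)=W_n/d_n\in[-1,1],\qquad\qquad\|f\|=\sum|f_i|R^i .
\]
The series $K_\gamma(W,W)$ is a product with one factor for each letter. Since $M(R)=1+R^3$, the factor of a letter $\ell$ has norm at most $R(1+RM(R))^2<4/5$. The factor of a letter $h$ is
\begin{equation}\label{Chi}
\chi\cdot\frac{4R^2}{(1-t^3U)^2},\qquad\text{where}\quad\chi=\frac{t+t^2+t^3}{4R^2},\quad U\in\W .
\end{equation}
Both terms of this product have norm at most $1$, because $1+R+R^2=4R$ and $1-R^3D(R)=2R$.

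Let $\gamma'(W)$ be the value of $K_\gamma(W,W)$ at $t=R$. It is the derivative at $W(R)$ of the real fractional-linear map obtained from $\gamma$ by setting $t=R$. It is continuous in $W$ by dominated convergence. We have $0<h'(W)\le1$, and $|\gamma'(W)|\le(4/5)^i$ if $\gamma$ has $i$ letters $\ell$.

\begin{lemma}\label{Chain}
For every word $\gamma$, one has $\rho_n(\gamma(W))=\gamma'(W)\rho_n(W)+o(1)$ as $n\to\infty$, uniformly in $W\in\W$.
\end{lemma}

\begin{proof}
Write $K=K_\gamma(W,W)$ and fix $m\ge1$. Let $\delta$ be the word of length $m$ with $W\in\delta\W$, and put $W^*=\delta(0)$. The series $W^*$ and $\gamma(W^*)$ are rational functions from a finite list. They are bounded on $|t|<R$, so they have no poles on $|t|\le R$, and their coefficients are $o(d_n)$.

Take the $n$th coefficient of \eqref{KEq} for the pair $(W,W^*)$. Modulo $t^m$ we have $W-W^*\equiv0$ and $K_\gamma(W,W^*)\equiv K$. The products of two coefficients whose indices are both at least $m$ are controlled by \eqref{Sub}. We obtain
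\begin{equation}\label{Lin}
\limsup_{n\to\infty}\ \sup_{W\in\W}\Bigl|\rho_n(\gamma(W))-\sum_{i<m}K_iR^i\rho_{n-i}(W)\Bigr|=O_\gamma(m^{-1/2}).
\end{equation}
The lemma will follow by letting $m\to\infty$, once we show that
\[
\Delta:=\limsup_{n\to\infty}\ \sup_{W\in\W}|\rho_n(W)-\rho_{n-1}(W)|=0 .
\]

Use \eqref{Lin} for $n$ and $n-1$, sum by parts, and let $m\to\infty$. The sets $\gamma\W$ with $\gamma$ of a given length $p$ cover $\W$, so
\[
\Delta\le\max_\gamma\ \sup_W\bigl\|(1-t/R)K_\gamma(W,W)\bigr\|
\le\max_{0\le i\le p}\ (4/5)^{p-i}\,\bigl\|(1-t/R)\chi^i\bigr\|
\]
by \eqref{Chi}. The numbers $(\chi^i)_nR^n$ form the $i$th convolution power of a nondegenerate log-concave probability distribution on $\{1,2,3\}$. This sequence is unimodal, so the last norm is twice its largest term, which tends to $0$ as $i\to\infty$. Letting $p\to\infty$ gives $\Delta=0$.
\end{proof}

\begin{lemma}\label{Near}
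There is a sequence $\eta_k\to0$ such that $W\succeq-\eta_kD$ for all $W\in h^k\W$.
\end{lemma}

\begin{proof}
Put $G_j=h^j(0)$ and $A_j=K_{h^j}(0,0)$. Both series are $\succeq0$. The matrix $H^j$ is a linear combination of $\mathrm{Id}$ and $H$, so its lower left entry is $-t^3$ times its upper right entry. Hence
\[
h^j(T)=G_j+\frac{A_jT}{1-t^3G_jT}.
\]
Taking $T=1=h(0)$ gives $A_j\preceq h(G_j)-G_j$. By Lemma~\ref{Chain} and $h'\le1$, we have $\rho_n(h(G_j))\le\rho_n(G_j)+o(1)$ uniformly in $j$. As $A_j$ is divisible by $t^j$, this shows that $A_j\preceq\varepsilon_jD$ with $\varepsilon_j\to0$.

On $|t|\le R$ the modulus of $t^4D^2$ is at most $R<1$. So the only singularity of $tD/(1-t^4D^2)$ on this disc is a square-root branch point at $R$. By singularity analysis \cite[Chapter VI]{FS}, its coefficients are $O(d_n)$. For $V\in\ell\W$ we conclude that
\[
h^j(V)\succeq G_j-A_j\,\frac{tD}{1-t^4D^2}\succeq-C\varepsilon_jD .
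\]
Every element of $h^k\W$ other than $D$ has this form with $j\ge k$.
\end{proof}

\subsection{Weights of noble numbers}

By Lemma~\ref{Chain}, $\rho_n(\gamma(D))$ converges to $\gamma'(D)$. Call this limit the \emph{weight} of the noble series $\gamma(D)$.

At $t=R$, the change of variable $W=(\varphi^3u-\varphi^2)/(u+\varphi^2)$ turns $h$ into $u\mapsto u+1$ and $\ell$ into $u\mapsto1/(1+u)$. This reflects Dyer's outer automorphism of $\mathrm{PGL}(2,\Z)$; see \cite{UA}, and \cite{TU} for its relation to $q$-rationals. Represent the two maps by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. The matrix of $\gamma$ then has determinant $\sigma(\gamma)$. Let $(a,b)$ be its first column. Since $D(R)$ corresponds to $u=\infty$, and $dW/du$ is proportional to $(u+\varphi^2)^{-2}$, the weight is
\begin{equation}\label{Weight}
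\gamma'(D)=\frac{\sigma(\gamma)}{(a+\varphi^2b)^2}.
\end{equation}

\begin{lemma}\label{WLem}
Distinct noble series have distinct weights. In $\gamma\W$, the series $\gamma(D)$ and $\gamma(E)$ have weights of opposite signs, and every other noble series has weight of smaller modulus than both.
\end{lemma}

\begin{proof}
A noble series is uniquely written as $\delta(D)$ with $\delta=h^{k_0}\ell\,h^{k_1}\ell\cdots h^{k_{m-1}}\ell$ and $m\ge0$. For the word $\delta$ we have $\sigma(\delta)=(-1)^m$ and
\[
a/b=[k_0;k_1+1,\ldots,k_{m-1}+1],
\]
which is read as $\infty$ if $m=0$. As $\varphi^2$ is irrational, the weight determines $a$, $b$ and the parity of $m$. A rational number has only one continued fraction expansion of each parity, so the weight determines $\delta$.

The first column of $\delta$ is $(1,0)$ for $D$ and $(0,1)$ for $E$. In all other cases both its entries are positive. Thus the weights of $\gamma(D)$ and $\gamma(E)$ are computed by \eqref{Weight} from the two columns of $\gamma$. Any other weight in $\gamma\W$ is computed from a combination of these nonnegative columns with positive integer coefficients.
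\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntThm}]
Suppose that $W^{(i)}\to W$ in $\W$, that $n_i\to\infty$, and that $\rho_{n_i}(W^{(i)})\to\rho$. We claim that $\rho=0$ if $W$ is not noble, and that $\rho$ lies between $0$ and the weight of $W$ if it is.

In the first case $W$ has prefixes $\gamma$ with arbitrarily many letters $\ell$. Each set $\gamma\W$ contains $W^{(i)}$ for large $i$, so Lemma~\ref{Chain} gives $\rho=0$. In the second case $W=\gamma(D)$, and for large $i$ we have $W^{(i)}=\gamma(U^{(i)})$ with $U^{(i)}\to D$. By Lemma~\ref{Near}, all limit points of $\rho_{n_i}(U^{(i)})$ lie in $[0,1]$. Since $\gamma'(U^{(i)})\to\gamma'(D)$, Lemma~\ref{Chain} proves the claim.

The compact set $\mathcal I=\pi^{-1}(I)$ contains some $\gamma\W$. So the supremum $\lambda$ of the weights of its noble elements is positive. For each $n$, let $W^{(n)}$ maximize $\rho_n$ on $\mathcal I$. Then $\liminf\rho_n(W^{(n)})\ge\lambda$. By the claim, every accumulation point of the sequence $W^{(n)}$ is noble of weight $\lambda$. By Lemma~\ref{WLem} there is only one such series, say $\gamma(D)=W_{\nu_+}$, and $\sigma(\gamma)=1$.

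Thus, for any fixed $k$ and all large $n$, every maximizer of $\rho_n$ on $\mathcal I$ lies in $\gamma h^k\W$. Choose $k$ large enough for Proposition~\ref{LocProp}. On this set we then have $W_n\le\gamma(D)_n$, with equality exactly when $W\equiv\gamma(D)\pmod{t^{n+1}}$. This proves the assertions about $\nu_+$. The same argument with signs reversed gives $\nu_-$. If $2\in I$, then $\varkappa_N(2)=0$ lies strictly between the two extremes for large $N$.

Finally, let $I$ be the closure of the cell labelled by $\gamma$. By Lemma~\ref{WLem} the extremizers are $\gamma(D)$ and $\gamma(E)$. For $I=[\frac11,\frac21]$ these are the numbers $\varphi=\frac{1+2\varphi}{1+\varphi}$ and $3-\varphi=\frac{\varphi+2}{\varphi+1}$. Applying the unimodular map corresponding to $\gamma$ gives the stated formula in general.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LocCor}]
If $W_x=\gamma(D)$, then by Proposition~\ref{LocProp} the cell labelled by $\gamma h^k$ is a suitable neighbourhood for large $k$. Conversely, apply Theorem~\ref{IntThm} to a closed interval around $x$ inside the given neighbourhood. Then $x$ shares cells of arbitrarily large depth with $\nu_+$ or $\nu_-$, and so equals one of them.
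\end{proof}

\section{The largest values of a coefficient}\label{TopSec}

Identify $h$ with $0$ and $\ell$ with $1$. The reflected Gray code orders the words of a given length by the following rule: a word starting with $\gamma h$ precedes one starting with $\gamma\ell$ if and only if $\sigma(\gamma)=1$.

\begin{lemma}\label{GrayLem}
There is $c_1>0$ such that the following holds for $1\le j\le c_1n$ and $k=n+1-j$. If $\gamma$ has length $p<j$, $U\in h\W$ and $U'\in\ell\W$, then
\[
\sigma(\gamma)\bigl(h^k\gamma(U)-h^k\gamma(U')\bigr)_n>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{KEq}, the left-hand side is the coefficient of $t^{j-1-p}$ in $e^\Lambda(U-U')$. We may therefore work modulo $t^j$. The leftmost $k-j$ letters act on pairs congruent to $(D,D)$, and there are fewer than $2j$ other letters. Put $\beta=\alpha(k-j)-6j$, and take $c_1$ so small that $\beta>30j$. Lemma~\ref{LogLem} gives $\Lambda\succeq\beta(D-1)\succeq\beta t$ modulo $t^j$.

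The series $U-U'$ has constant term $1$, and its $i$th coefficient has modulus at most $2d_i\le2\varphi^3R^{-i}\le9\cdot3^i$. For $m<j$, the coefficient of $t^m$ in $e^{\beta t}(U-U')$ is thus at least
\[
\frac{\beta^m}{m!}\Bigl(1-9\sum_{i\ge1}(3j/\beta)^i\Bigr)>0 .
\]
Multiplication by $e^{\Lambda-\beta t}\succeq1$ preserves this positivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TopThm}]
The case $j=0$ is part of Theorem~\ref{MainThm}. Let $j\ge1$, $n=N-2$ and $k=n+1-j$. For small $c$ we can apply Lemma~\ref{GrayLem} with $2j$ in place of $j$. It shows that on $h^{n+1-2j}\W$ the $n$th coefficient decreases strictly along the Gray code. The first $2^j$ cells in this order make up $h^k\W$.

It remains to compare $W\in h^k\W$ with $W'=h^i(V)$, where $V\in\ell\W$ and $i\le n-2j$. By Lemma~\ref{hLem} and \eqref{Gap},
\[
D-W'\succeq\frac{t\,(t+t^2)^i}{1-t-t^2}\succeq t\,(t+t^2)^{n-2j},
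\qquad\text{so}\qquad
d_n-W'_n\ge\binom{n-2j}{2j-1}\ge\Bigl(\frac n{4j}\Bigr)^{2j-1}.
\]
On the other hand, \eqref{KEq} and Lemma~\ref{LogLem} give $t^{-k}(D-W)\preceq2De^{3k(D-1)}$. Evaluating the right-hand side at $t=j/n\le R$, we get
\[
d_n-W_n\le C^j(n/j)^{j-1}.
\]
Hence $W_n>W'_n$ as soon as $n/j>16C$.
\end{proof}

\begin{example}
{\rm
For $j=2$ the four words are $h^{n-1}$ followed by $hh,h\ell,\ell\ell,\ell h$. By \eqref{hDiff}, the corresponding values of $\hk_N$ are
\[
g,\qquad g-1,\qquad g-(N-2),\qquad g-(N-1),\qquad\text{where }g=|\varkappa_N(\varphi)|.
\]
These are the four largest values for all large $N$. For $N=7$ they are $17,16,12,11$, which agrees with the graph of $\varkappa_7$ in \cite{EO}.
}
\end{example}

\end{document}
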